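\documentclass[11pt,a4paper]{amsart}
\usepackage[top=4cm,bottom=4cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Long Codes in the Lee Metric]{Long Codes in the Lee Metric and the Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B65, 94B60}
\keywords{Lee distance, sphere-packing bound, redundancy, BCH codes, nonlinear codes}

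\begin{document}

\begin{abstract}
We show that the sphere-packing bound has the right exponent in the Lee metric as the alphabet grows: an optimal $t$-error-correcting code of length $n$ over $\Z/q\Z$ has $q^n/n^{(1+o(1))t}$ words whenever $q\to\infty$, however slowly, and $t=n^{o(1)}$. More generally, for every length $n$ and distance $3\le d\le n$, the optimal redundancy is the same for all alphabets of size at least $q$, up to a factor $1+O(\log q/q)$. We then treat fixed odd $q$ and obtain an exponent below $(1+\frac{3}{q-1})t$. For distances larger than an odd alphabet, the best exponent previously available was about $2(1-\frac1q)t$, coming from BCH codes. Our codes are nonlinear.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bound in coding theory is most informative when some codes come close to it. For long codes correcting a fixed number $t$ of errors, the benchmark is the sphere-packing bound, which says that a $q$-ary code of length $n$ has $O(q^n/n^t)$ words. In the Hamming metric, binary BCH codes attain this order of magnitude. For larger alphabets the correct power of $n$ is a long-standing open problem. When $t$ is large compared with $q$, BCH codes give an exponent of about $2(1-1/q)t$. The constructions of Yekhanin and Dumer \cite{YD} and of Yekhanin \cite{Yek} improve on BCH codes for large $q$, but only by an additive constant. Thus a gap of nearly a factor two remains.

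In the Lee metric, Byrne and Weger \cite{BW} examined the Singleton-like and Plotkin-like bounds over $\Z/p^s\Z$ and found that very few codes attain them. Sharper bounds of this kind appear in \cite{Ald,BaW}. For long codes of fixed distance all of these are much weaker than the sphere-packing bound. That bound in turn is not met with equality if $n\geq 3$, $t\geq 2$ and $q\geq 2t+1$, by the recent proof of the Golomb--Welch conjecture \cite{CHL}. It is then natural to ask whether it is at least of the right order.

The answer is known to be positive in two cases. For even $q$ one can pull back binary BCH codes through a Gray map. For prime $q$ and distance $d\le q$ one has the codes of Berlekamp \cite{Ber} and of Roth and Siegel \cite{RS}. Neither method applies once the distance exceeds an odd alphabet size. In that range we are not aware of any exponent better than those inherited from the Hamming metric, which differ from the sphere-packing exponent by a factor approaching two.

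We close this gap as the alphabet grows. Write $r(q,n,d)=\log(q^n/A_L(q,n,d))$, where $A_L(q,n,d)$ is the largest size of a code with minimum Lee distance at least $d$, and let $t=\lfloor (d-1)/2\rfloor$. Theorem \ref{thm:independence} shows that $r(q,n,d)$ hardly depends on $q$, for all lengths and distances simultaneously. Theorem \ref{thm:tight} gives
\[
r(q,n,d)=(1+o(1))\,t\log n\qquad\text{if } q\to\infty \text{ and } d=n^{o(1)},
\]
with no assumption on the relative size of $d$ and $q$, or on the factorization of $q$. For fixed $d$ and $q\geq\log n$, the sphere-packing bound is even tight up to a constant factor. For fixed odd $q\geq5$ and fixed $d$, Theorem \ref{thm:odd} gives
\[
r(q,n,d)\le \frac{d-1}{2}\cdot\frac{q^2-5}{(q-1)(q-2)}\,\log n+O(1).
\]
This improves on the bounds from the Hamming metric for all odd $q\geq7$ and all $d\geq q+2$.

The difficulty with an odd alphabet lies in errors that wrap around the cycle $\Z/q\Z$. We avoid them by dividing the space at random into cells, each of which is concentrated near a centre, and keeping only words that lie deep inside their cell. Within a cell the wrap-around is absent or rare, and an algebraic code can be used. The partition comes from correlated sampling \cite{Hol,KT}, with a margin as in graph decompositions by exponential shifts \cite{MPX}. Correlated sampling was applied to odd cycles by Raz \cite{Raz}, and to cutting high-dimensional tori in \cite{AK,KORW}. We use it in a different regime, where only a polynomially small fraction of the words is kept, and combine it with algebraic codes.

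Our codes are nonlinear, and we do not provide efficient encoding or decoding. We also do not determine the exact exponent for fixed odd $q$, and we do not improve on BCH codes for $q=3$ or $q=5$.

The paper is structured as follows. Section \ref{sec:prelim} fixes notation and Section \ref{sec:init} collects three classical tools. Section \ref{sec:overview} reviews what is known. In Section \ref{sec:new} we prove our main inequality and derive the bounds that hold for all alphabets. In Section \ref{sec:odd} we turn to odd alphabets and compare the new bound with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

Let $q\geq2$, $n\geq1$ and $d\geq3$ be integers, and put $t=\lfloor(d-1)/2\rfloor$, so that
\[
2t+1\le d\le 2t+2\le 4t.
\]
We write $\Z_q$ for $\Z/q\Z$. Logarithms are natural unless a base is shown, and $\sd$ denotes the symmetric difference of sets.

\begin{definition}
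The Lee weight $w_L(a)$ of $a\in\Z_q$ is the least absolute value of an integer representing $a$. For $x,y\in\Z_q^n$ we set $w_L(x)=\sum_i w_L(x_i)$ and $d_L(x,y)=w_L(x-y)$.
\end{definition}

Equivalently, $d_L(x,y)$ is the least number of \emph{steps} leading from $x$ to $y$, where a step adds $\pm1$ to one coordinate.

\begin{definition}
A \emph{$d$-code} is a subset of $\Z_q^n$ in which any two distinct words have Lee distance at least $d$. Its largest possible size is denoted by $A_L(q,n,d)$. The \emph{optimal redundancy} and the \emph{redundancy coefficient} are
\[
r(q,n,d)=\log\frac{q^n}{A_L(q,n,d)},\qquad c_L(q,d)=\liminf_{n\to\infty}\frac{r(q,n,d)}{\log n}.
\]
\end{definition}

The analogous coefficient $c_H(q,d)$ for the Hamming metric is the one studied in \cite{YD}. The Lee distance is never smaller than the Hamming distance, so $c_L(q,d)\le c_H(q,d)$, with equality for $q\le3$. Our new bounds hold for all $n$, and hence also bound the upper limit.

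\begin{definition}
For $0<\varepsilon\le1$, let $\mu_\varepsilon$ be the probability distribution on $\Z_q^n$ given by
\[
\mu_\varepsilon(y)=\frac{\varepsilon^{w_L(y)}}{Z^n},\qquad Z=\sum_{a\in\Z_q}\varepsilon^{w_L(a)}.
\]
\end{definition}

\begin{lemma}\label{lem:tail}
Under $\mu_\varepsilon$ the coordinates are independent. For every integer $\ell\geq1$, each of them has Lee weight at least $\ell$ with probability at most $2\varepsilon^\ell$.
\end{lemma}

\begin{proof}
The distribution is a product. Each weight $0,\ldots,\lfloor q/2\rfloor$ is taken by one or two symbols, so
\[
\sum_{w_L(a)\geq\ell}\varepsilon^{w_L(a)}\le 2\varepsilon^\ell\sum_{j=0}^{\lfloor q/2\rfloor}\varepsilon^j\le2\varepsilon^\ell Z.\qedhere
\]
\end{proof}

\section{Initial Observations}\label{sec:init}

The three facts in this section are classical, and we prove them in the form in which they will be used. The first concerns $\Z^n$, where there is no wrap-around. It is a version of the construction of Bose and Chowla \cite{BC}; the same argument is used in \cite{RS}.

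\begin{lemma}\label{lem:l1}
The set $\Z^n$ can be partitioned into at most $(2t+2)(2n)^t$ classes, such that distinct points of a class have $\ell_1$-distance at least $2t+2$.
\end{lemma}

\begin{proof}
Choose a prime $Q$ with $n<Q\le2n$ and distinct nonzero $a_1,\ldots,a_n\in\F_Q$. The units of $\F_Q[T]/(T^{t+1})$ with constant term $1$ form a group of order $Q^t$. Classify $y\in\Z^n$ by the residue of $\sum_i y_i$ modulo $2t+2$ and by the element $\prod_i(1-a_iT)^{y_i}$ of this group.

Let $v$ be the difference of two points in one class, and suppose that $\|v\|_1\le2t+1$. Then $\sum_i v_i=0$. Hence the polynomials
\[
\prod_{v_i>0}(1-a_iT)^{v_i}\quad\text{and}\quad\prod_{v_i<0}(1-a_iT)^{-v_i}
\]
both have degree at most $t$. They agree modulo $T^{t+1}$, so they are equal. As they are coprime, $v=0$.
\end{proof}

The second fact is the binary BCH bound.

\begin{lemma}\label{lem:bch}
Let $S$ be a set of at most $2g$ nonzero elements of a field of characteristic two. If $\sum_{\alpha\in S}\alpha^j=0$ for $j=1,3,\ldots,2g-1$, then $S$ is empty.
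\end{lemma}

\begin{proof}
Squaring shows that the sums vanish for all $1\le j\le2g$. If $S$ were nonempty, this would contradict the invertibility of the Vandermonde matrix $(\alpha^j)_{\alpha\in S,\,1\le j\le|S|}$.
\end{proof}

The third is the Gray map of an even cycle. For $m\geq1$ and $0\le j\le2m$, put
\[
\gamma(j)=\{k\in\{1,\ldots,m\}\mid k\le j<k+m\}.
\]

\begin{lemma}\label{lem:gray}
We have $|\gamma(j-1)\sd\gamma(j)|=1$ for $1\le j\le2m$. For $j\neq j'$ we have $\gamma(j)=\gamma(j')$ if and only if $\{j,j'\}=\{0,2m\}$.
\end{lemma}

\begin{proof}
This is immediate from $\gamma(j)=\{1,\ldots,j\}$ for $j\le m$ and $\gamma(j)=\{j-m+1,\ldots,m\}$ for $j\geq m$.
\end{proof}

\section{Overview of Existing Bounds}\label{sec:overview}

\subsection{The Sphere-Packing Bound}

Lee balls of radius $t$ around the words of a $d$-code are disjoint. Each contains the $\binom nt$ words obtained from its centre by adding $1$ to $t$ coordinates. This gives the following.

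\begin{proposition}\label{prop:sphere}
If $t\le n$, then $r(q,n,d)\geq\log\binom nt\geq t\log(n/t)$. In particular, $c_L(q,d)\geq t$.
\end{proposition}

By contrast, the Singleton-like bounds in \cite{BW} give lower bounds on the redundancy that do not grow with $n$ when $q$ and $d$ are fixed.

\subsection{Even Alphabets}

Here the coefficient is known, through the standard use of Gray maps (see for example \cite{Orl}).

\begin{proposition}\label{prop:even}
If $q$ is even, then $r(q,n,d)\le t\log(qn)+\log2$. Hence $c_L(q,d)=t$.
\end{proposition}

\begin{proof}
Let $q=2m$ and let $Q$ be the power of two with $mn<Q\le2mn$. Choose distinct nonzero $\alpha_{i,k}\in\F_Q$ for $1\le i\le n$ and $1\le k\le m$, and send $y\in\Z_q^n$ to the set $\{\alpha_{i,k}\mid k\in\gamma(y_i)\}$. By Lemma \ref{lem:gray} this map is injective, and a step changes the image by one element. Classify $y$ by the parity of the size of its image and by the first $t$ odd power sums of the image. By Lemma \ref{lem:bch}, each of the at most $2Q^t$ classes is a $(2t+2)$-code.
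\end{proof}

\subsection{Odd Alphabets}

The last proof has no analogue for odd $q$, since an odd cycle cannot be traversed by changing one bit at a time. For small distances there are linear codes instead.

\begin{theorem}[\cite{Ber,RS}]
If $p$ is an odd prime and $3\le d\le p$, then $c_L(p,d)=t$.
\end{theorem}

These constructions rely on Newton's identities, which is why the characteristic limits the distance. Beyond that limit one can fall back on the Hamming metric.

\begin{theorem}[\cite{YD,Yek}]\label{thm:hamming}
For $d\geq4$ we have $c_H(q,d)\le d-3$. If $q$ is a prime power, BCH codes also give
\[
c_H(q,d)\le\left\lceil\frac{(d-2)(q-1)}{q}\right\rceil.
\]
\end{theorem}

The first inequality is the main result of \cite{Yek}. Since $c_H(q,d)$ is nondecreasing in $q$ \cite{YD}, the second applies to other alphabets after passing to a larger prime power. For large $q$ and $d$, both are close to $2t$.

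\section{New Bounds}\label{sec:new}

\subsection{From Local Codes to Global Codes}

All our results rest on the next inequality. For small $\varepsilon$, the distribution $\mu_\varepsilon$ is concentrated on words whose entries are close to zero. The inequality says that a code which is dense among these words gives rise to a code which is dense in the whole space, at the price of a factor $\varepsilon^{d-1}$.

\begin{theorem}\label{thm:local}
Let $0<\varepsilon\le1$ and let $\cD\subseteq\Z_q^n$ be a $d$-code. Then
\[
A_L(q,n,d)\geq q^n\,\varepsilon^{d-1}\,\mu_\varepsilon(\cD).
\]
\end{theorem}

\begin{proof}
Write $\mu=\mu_\varepsilon$ and $\theta=\varepsilon^{d-1}$. Let $(E_z)_{z\in\Z_q^n}$ be independent exponential random variables of mean $1$, and put
\[
T_z(x)=\frac{E_z}{\mu(x-z)}\qquad(x,z\in\Z_q^n).
\]
If $d_L(x,x')\le d-1$, then $w_L(x'-z)\le w_L(x-z)+d-1$. Therefore
\begin{equation}\label{eq:lip}
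T_z(x')\le\theta^{-1}T_z(x)\qquad\text{for all }z,
\end{equation}
and the same holds with $x$ and $x'$ exchanged. We say that $z$ \emph{captures} $x$ if
\[
T_z(x)<\theta\,T_{z'}(x)\qquad\text{for all }z'\neq z.
\]

We claim that if $z$ captures $x$, $z'$ captures $x'$, and $d_L(x,x')\le d-1$, then $z=z'$. Otherwise \eqref{eq:lip} would give
\[
T_z(x')\le\theta^{-1}T_z(x)<T_{z'}(x)\le\theta^{-1}T_{z'}(x')<T_z(x'),
\]
which is absurd. Taking $x'=x$, we see in particular that a word is captured by at most one $z$.

Let $\cC$ be the set of all $x$ that are captured by some $z$ with $x-z\in\cD$. Two distinct words $x,x'\in\cC$ at distance at most $d-1$ would be captured by the same $z$. Then $x-z$ and $x'-z$ would be distinct words of $\cD$ at distance at most $d-1$. Hence $\cC$ is always a $d$-code.

It remains to estimate its expected size. Fix $x$ and $z$, and put $a=\mu(x-z)$. The variable $T_z(x)$ is exponential with rate $a$. The variable $\min_{z'\neq z}\theta\,T_{z'}(x)$ is independent of it and exponential with rate $(1-a)/\theta$. So $z$ captures $x$ with probability
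\[
\frac{a}{a+(1-a)/\theta}=\frac{\theta a}{\theta a+1-a}\geq\theta a.
\]
For fixed $x$ these events are disjoint, and thus
\[
\mathbb{E}|\cC|\geq\sum_{x\in\Z_q^n}\ \sum_{z:\,x-z\in\cD}\theta\,\mu(x-z)=q^n\,\theta\,\mu(\cD).\qedhere
\]
\end{proof}

\begin{remark}
For $\cD=\{0\}$ the theorem is the Gilbert bound, with the volume of a ball of radius $d-1$ estimated by $\varepsilon^{-(d-1)}Z^n$. For $\varepsilon=1$ it is trivial. We will take $\varepsilon$ of the order of $n^{-c/q}$ for a constant $c$. This is small enough to suppress the symbols far from zero, while the price $\varepsilon^{d-1}$ adds only $O(d/q)$ to the exponent.
\end{remark}

\subsection{Independence of the Alphabet}

Define
\[
\Delta(q,n,d)=\frac{4d}{q}\,\log\left(2e\left(1+\frac{qn}{4d}\right)\right),\qquad
B_q=\bigl\{-\lfloor q/4\rfloor,\ldots,\lfloor q/4\rfloor\bigr\}^n\subseteq\Z^n.
\]
Two points of $B_q$ differ by at most $q/2$ in each coordinate. Hence, for every $q'\geq q$, reduction modulo $q'$ embeds $B_q$ with the $\ell_1$-metric isometrically into $\Z_{q'}^n$ with the Lee metric.

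\begin{proposition}\label{prop:box}
Let $\delta>0$ and let $\cD$ be a random subset of $B_q$. Suppose that distinct points of $\cD$ always have $\ell_1$-distance at least $d$, and that every point of $B_q$ lies in $\cD$ with probability at least $\delta$. Then for every $q'\geq q$,
\[
r(q',n,d)\le\log(1/\delta)+\Delta(q,n,d).
\]
\end{proposition}

\begin{proof}
Regard $B_q$ as a subset of $\Z_{q'}^n$, so that $\cD$ is a $d$-code. Put $\ell=\lfloor q/4\rfloor+1$ and $D=4d/q$, and note that $(d-1)/\ell\le D$. Define $\varepsilon\in(0,1)$ by
\[
2\varepsilon^\ell=\frac{D}{n+D}.
\]
Lemma \ref{lem:tail}, applied over $\Z_{q'}$, gives
\[
\mu_\varepsilon(B_q)\geq\left(\frac{n}{n+D}\right)^n\geq e^{-D}.
\]
The expectation of $\mu_\varepsilon(\cD)$ is at least $\delta\mu_\varepsilon(B_q)$, so some outcome has $\mu_\varepsilon(\cD)\geq\delta e^{-D}$. Moreover,
\[
\varepsilon^{d-1}=\left(\frac{D}{2(n+D)}\right)^{(d-1)/\ell}\geq\left(\frac{D}{2(n+D)}\right)^{D}.
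\]
Theorem \ref{thm:local} now yields $r(q',n,d)\le\log(1/\delta)+D\log\bigl(2e(1+n/D)\bigr)$, as claimed.
\end{proof}

\begin{theorem}\label{thm:independence}
For all $q'\geq q\geq2$, $n\geq1$ and $d\geq3$,
\[
|r(q',n,d)-r(q,n,d)|\le\Delta(q,n,d).
\]
If $d\le n$, then
\[
\left|\frac{r(q',n,d)}{r(q,n,d)}-1\right|\le\frac{16\log_2(5q)}{q}.
\]
\end{theorem}

\begin{proof}
Let $(q_1,q_2)$ be either $(q,q')$ or $(q',q)$. Take a largest $d$-code $\cC\subseteq\Z_{q_1}^n$ and a uniformly random $u\in\Z_{q_1}^n$. Let $\cD$ be the set of points of $B_q$ whose reduction modulo $q_1$ lies in $\cC+u$. This satisfies the hypothesis of Proposition \ref{prop:box} with $\delta=|\cC|/q_1^n$. Hence $r(q_2,n,d)\le r(q_1,n,d)+\Delta(q,n,d)$, which proves the first claim.

Now let $d\le n$. Since $d/4\le t\le d/2$, Proposition \ref{prop:sphere} gives $r(q,n,d)\geq\frac d4\log(2n/d)$. Using $qn/d\geq2$ and $\log(2n/d)\geq\log2$, we also have
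\[
\Delta(q,n,d)\le\frac{4d}{q}\log\frac{5qn}{d}\le\frac{4d}{q}\,\log_2(5q)\,\log\frac{2n}{d}.
\]
The second claim follows on dividing.
\end{proof}

\subsection{Tightness of the Sphere-Packing Bound}

\begin{theorem}\label{thm:tight}
For all $q\geq2$, $d\geq3$ and $n\geq t$,
\[
t\log\frac nt\le r(q,n,d)\le t\log(2n)+\log(2t+2)+\frac{4d}{q}\log(2eqn).
\]
In particular, the following hold.
\begin{enumerate}
\item If $q\to\infty$ and $\log d=o(\log n)$, then $r(q,n,d)=(1+o(1))\,t\log n$.
\item If $q\geq\log n$, then $A_L(q,n,d)=\Theta(q^n/n^t)$, where the implied constants depend only on $d$.
\item For all $q$ and $d$ we have $t\le c_L(q,d)\le t+4d/q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:sphere}. For the upper bound, choose one of the classes in Lemma \ref{lem:l1} uniformly at random and intersect it with $B_q$. Proposition \ref{prop:box} applies with $q'=q$ and $1/\delta=(2t+2)(2n)^t$, and we have $\Delta(q,n,d)\le\frac{4d}{q}\log(2eqn)$.

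Since $d\le4t$, this last term is at most
\[
16t\,\frac{\log n+\log(2eq)}{q}.
\]
It is $o(t\log n)$ in case (1) and $O(t)$ in case (2). For (3), fix $q$ and $d$ and let $n\to\infty$.
\end{proof}

\section{Codes over Odd Alphabets}\label{sec:odd}

\subsection{A Sharper Bound}

In Proposition \ref{prop:box} we gave up half of the symbols. For a fixed odd alphabet $q=2m+1$ it is better to keep all of them. We contract the edge of the cycle joining $m$ and $-m$, which leaves an even cycle, and apply the Gray map. Errors along the contracted edge are then invisible. We detect them with short random labels, which suffices because the symbols $\pm m$ are rare under $\mu_\varepsilon$.

One system of power sums protects both the Gray image and the labels. For this we use locators of two different degrees, as in the generalized Goppa codes for the weighted Hamming metric \cite{BS}.

\begin{theorem}\label{thm:odd}
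Let $q\geq5$ be odd, let $d\geq3$, and put
\[
\kappa(q)=\frac{q^2-5}{(q-1)(q-2)}<1+\frac{3}{q-1}.
\]
Then
\[
r(q,n,d)\le\frac{d-1}{2}\,\kappa(q)\log n+O_{q,d}(1).
\]
In particular, $t\le c_L(q,2t+1)\le\kappa(q)\,t$ for every $t\geq1$.
\end{theorem}

\begin{proof}
Write $q=2m+1$ and $h=2m-1$, so that $h>m\geq2$. Implied constants depend on $q$ and $d$, and we may assume that $n$ is large.

\smallskip
\emph{Locators.} Let $Q$ be the least power of two with $Q^h\geq2hmn$. Then $Q=\Theta(n^{1/h})$. The map $\alpha\mapsto\alpha^Q$ divides $\F_{Q^h}\setminus\F_Q$ into orbits of size at most $h$, and there are at least $(Q^h-Q)/h\geq mn$ of them. Choose distinct orbits $O_{i,k}$ for $1\le i\le n$ and $1\le k\le m$.

Let $N=\lfloor(Q-1)/(2m)\rfloor=\Theta(n^{1/h})$, and choose pairwise disjoint subsets $L_1,\ldots,L_{2m}$ of $\F_Q\setminus\{0\}$, each of size $N$. For $1\le i\le n$ and $1\le k\le2m$ take a label $a_k(i)\in L_k$. The labels will be specified below.

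For $0\le j\le2m$, define
\[
\varphi_i(j)=\{a_1(i),\ldots,a_j(i)\}\cup\bigcup_{k\in\gamma(j)}O_{i,k}.
\]
Every $y\in\Z_q^n$ can be written uniquely as $y_i\equiv j_i-m$ with $0\le j_i\le2m$. We put
\[
\Phi(y)=\varphi_1(j_1)\sd\cdots\sd\varphi_n(j_n)\subseteq\F_{Q^h}\setminus\{0\}.
\]
Consider a step in coordinate $i$. If it moves $j_i$ between $j-1$ and $j$, then by Lemma \ref{lem:gray} it changes $\Phi(y)$ by one orbit and one label, hence by at most $h+1=2m$ elements. Otherwise it moves $j_i$ between $2m$ and $0$, and it changes $\Phi(y)$ by exactly the $2m$ labels $a_1(i),\ldots,a_{2m}(i)$. Therefore
\begin{equation}\label{eq:phi}
|\Phi(y)\sd\Phi(y')|\le2m\,d_L(y,y').
\end{equation}

\smallskip
\emph{Syndromes.} Let $g=m(d-1)$ and define
\[
\sigma(y)=\Bigl(\sum_{\alpha\in\Phi(y)}\alpha^j\Bigr)_{j=1,3,\ldots,2g-1}.
\]
The set $\Phi(y)$ is stable under $\alpha\mapsto\alpha^Q$, so $\sigma(y)\in\F_Q^g$.

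Suppose that $y\neq y'$, $\sigma(y)=\sigma(y')$ and $d_L(y,y')\le d-1$. In characteristic two, power sums add under symmetric differences. Hence \eqref{eq:phi} and Lemma \ref{lem:bch} show that $\Phi(y)=\Phi(y')$. Comparing the orbits in these two sets gives $\gamma(j_i)=\gamma(j_i')$ for all $i$.

Let $S$ be the set of coordinates in which $y$ and $y'$ differ. By Lemma \ref{lem:gray} we have $\{j_i,j_i'\}=\{0,2m\}$ for every $i\in S$. Thus $1\le|S|\le d-1$, and $S$ is contained in
\[
R(y)=\{i\mid w_L(y_i)=m\}.
\]
Comparing the labels in $\Phi(y)$ and $\Phi(y')$ shows that, for each $k$, every element of $L_k$ occurs an even number of times among the $a_k(i)$ with $i\in S$. Call a set $S$ of coordinates \emph{balanced} if it has this property and $1\le|S|\le d-1$, and let
\[
Y=\{y\in\Z_q^n\mid R(y)\text{ contains no balanced set}\}.
\]
We have shown that $\sigma$ partitions $Y$ into at most $Q^g$ classes, each of which is a $d$-code.

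\smallskip
\emph{Choice of the labels.} Put
\[
\varepsilon=\frac Nd\,(4n)^{-1/m}=\Theta\bigl(n^{1/h-1/m}\bigr).
\]
Since $h>m$, we have $\varepsilon\le1$ for large $n$. Choose all labels independently and uniformly, and choose $y$ according to $\mu_\varepsilon$, independently of the labels.

A balanced set has even size $2s\le d-1$. For each $k$, it can be split into $s$ pairs on which $a_k$ is constant. A set of size $2s$ has at most $(2s)^s\le d^s$ pairings, and $a_k$ is constant on all pairs of a given pairing with probability $N^{-s}$. Hence a fixed set of size $2s$ is balanced with probability at most $(d/N)^{2ms}$. By Lemma \ref{lem:tail}, it lies in $R(y)$ with probability at most $(2\varepsilon^m)^{2s}$. The expected number of balanced subsets of $R(y)$ is therefore at most
\[
\sum_{s\geq1}\bigl(2n\varepsilon^m(d/N)^m\bigr)^{2s}=\sum_{s\geq1}4^{-s}=\frac13.
\]
We may thus fix the labels so that $\mu_\varepsilon(Y)\geq2/3$.

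\smallskip
\emph{Conclusion.} One of the classes of $Y$ is a $d$-code $\cD$ with $\mu_\varepsilon(\cD)\geq\frac23Q^{-g}$. By Theorem \ref{thm:local},
\begin{align*}
r(q,n,d)&\le g\log Q+(d-1)\log(1/\varepsilon)+\log(3/2)\\
&=(d-1)\left(\frac mh+\frac1m-\frac1h\right)\log n+O(1).
\end{align*}
Finally,
\[
\frac mh+\frac1m-\frac1h=\frac{m^2+m-1}{m(2m-1)}=\frac{\kappa(q)}{2},
\]
and $\kappa(q)=1+\frac{3q-7}{(q-1)(q-2)}<1+\frac3{q-1}$.
\end{proof}

\subsection{Comparison}

\begin{corollary}
Let $q\geq7$ be odd and let $d\geq q+2$. Then
\[
c_L(q,d)\le\frac{d-1}{2}\,\kappa(q)<\frac{(d-2)(q-1)}{q}\le d-3.
\]
Thus Theorem \ref{thm:odd} is strictly stronger in this range than both bounds of Theorem \ref{thm:hamming}.
\end{corollary}

\begin{proof}
We have $\frac{d-1}{d-2}\le\frac{q+1}{q}$ and $\kappa(q)<\frac{q+2}{q-1}$. For $q\geq7$ we also have $(q+1)(q+2)\le2(q-1)^2$. Together these give the strict inequality. The last inequality is equivalent to $d-2\geq q$.
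\end{proof}

Table \ref{table:comparison} lists some values over rings $\Z/p^s\Z$. The column for Theorem \ref{thm:hamming} shows the better of its two bounds, and the last column is rounded up.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $d$ & Lower bound $t$ & Theorem \ref{thm:hamming} & Theorem \ref{thm:odd}\\
\hline
7 & 9 & 4 & 6 & 5.87\\
7 & 21 & 10 & 17 & 14.67\\
9 & 21 & 10 & 17 & 13.58\\
11 & 21 & 10 & 18 & 12.89\\
25 & 51 & 25 & 48 & 28.08\\
27 & 101 & 50 & 96 & 55.70\\
125 & 201 & 100 & 198 & 102.42\\
\hline
\end{tabular}
\medskip
\caption{Bounds on the redundancy coefficient $c_L(q,d)$.}
\label{table:comparison}
\end{table}

\begin{remark}
By Proposition \ref{prop:even} and Theorem \ref{thm:odd}, the coefficient $c_L(q,2t+1)$ is now known within a factor $1+\frac{3}{q-1}$ for every $q\geq4$ and every $t$. It remains open whether it always equals $t$; for $q=3$ this is the classical problem for ternary codes in the Hamming metric. We also do not know whether linear codes can match Theorem \ref{thm:odd} when $d$ is large compared with $q$.
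\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald} T.~L. Alderson. Bounds on MLDR codes over $\Z_{p^t}$. arXiv:2408.11107, 2024.

\bibitem{AK} N.~Alon and B.~Klartag. Economical toric spines via Cheeger's inequality. \emph{Journal of Topology and Analysis}, 1:101--111, 2009.

\bibitem{BaW} J.~Bariffi and V.~Weger. Better bounds on the minimal Lee distance. \emph{SIAM Journal on Discrete Mathematics}, 2025. arXiv:2307.06079.

\bibitem{Ber} E.~R. Berlekamp. \emph{Algebraic Coding Theory}, Chapter 9. McGraw-Hill, 1968.

\bibitem{BS} S.~Bezzateev and N.~Shekhunova. Class of generalized Goppa codes perfect in weighted Hamming metric. \emph{Designs, Codes and Cryptography}, 66:391--399, 2013.

\bibitem{BC} R.~C. Bose and S.~Chowla. Theorems in the additive theory of numbers. \emph{Commentarii Mathematici Helvetici}, 37:141--147, 1962/63.

\bibitem{BW} E.~Byrne and V.~Weger. Bounds in the Lee metric and optimal codes. \emph{Finite Fields and Their Applications}, 87:102151, 2023.

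\bibitem{CHL} B.~Chen, J.~Huang, and G.~Luo. The Golomb--Welch conjecture for arbitrary centre sets. arXiv:2610.34291, 2026.

\bibitem{Hol} T.~Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory of Computing}, 5:141--172, 2009.

\bibitem{KORW} G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson. Spherical cubes and rounding in high dimensions. In \emph{Proceedings of FOCS}, pages 189--198, 2008.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{Journal of the ACM}, 49:616--639, 2002.

\bibitem{MPX} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{Proceedings of SPAA}, pages 196--203, 2013.

\bibitem{Orl} A.~Orlitsky. Interactive communication of balanced distributions and of correlated files. \emph{SIAM Journal on Discrete Mathematics}, 6:548--564, 1993.

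\bibitem{Raz} R.~Raz. A counterexample to strong parallel repetition. \emph{SIAM Journal on Computing}, 40:771--777, 2011.

\bibitem{RS} R.~M. Roth and P.~H. Siegel. Lee-metric BCH codes and their application to constrained and partial-response channels. \emph{IEEE Transactions on Information Theory}, 40:1083--1096, 1994.

\bibitem{Yek} S.~Yekhanin. Nonlinear fixed-distance codes via real lifts of moment configurations. arXiv:2610.19960, 2026.

\bibitem{YD} S.~Yekhanin and I.~Dumer. Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance. \emph{IEEE Transactions on Information Theory}, 50:2357--2362, 2004.

\end{thebibliography}

\end{document}
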